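\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[round]{natbib}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{classical}{Additive Representation Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\hd}[1]{\medskip\noindent\textbf{#1.}\ }
\newenvironment{ax}[2]{\par\medskip\noindent\textbf{A#1} (\textsc{#2}).\ }{\par\medskip}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathscr P}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\s}{\succcurlyeq}
\DeclareMathOperator{\inte}{int}

\title{Expected Identification Value without Expected Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Payr\'o and Piermont show that an analyst maximizes expected identification value if she obeys three normative principles and ranks lotteries over a rich set of experiments by expected utility. We obtain the representation without lotteries. Suppose that the prior is diffuse, the preference is continuous, and arbitrarily unlikely events can matter. Then ordinal versions of the three principles characterize expected identification value, with the proviso that worthless experiments may have value $-\infty$, and the value is cardinally unique. If lotteries are reintroduced, expected utility follows from dominance and separability. Two further ordinal axioms remove both the proviso and the condition on unlikely events. They give an exact characterization for experiments with at most $k$ outcomes if and only if $k\neq3$. Finally, for every prior, the original theorem needs only experiments with four outcomes, and four is optimal.
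\end{abstract}

\section{Introduction}

This paper asks how much of the theory of experimental design follows from its normative principles alone. An analyst wants to learn a subject's utility function. She offers a menu, observes something about the choice, and concludes that the utility lies in some set $W$. \citet{PP}, henceforth PP, propose three principles for ranking such experiments. \emph{Structural Invariance} says that only the possible inferences matter. \emph{Monotonicity} says that finer observation does no harm. \emph{Identification Separability} says that the worth of an inference is unaffected by the inferences that other subjects would have produced. The main theorem of PP concludes that the analyst maximizes \emph{expected identification value},
\[
\sum_W \tau(W)\,\mu(W),
\]
where $W$ runs over the possible inferences, $\mu$ is her prior, and $\tau$ is an index of what each inference is worth.

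That theorem has two hypotheses besides the principles. The analyst ranks \emph{lotteries} over experiments, and is assumed to do so by expected utility. This supplies a cardinal value for each experiment before any of the principles is used. In addition, the set of experiments is \emph{rich}: it produces every finite partition of the utility types. We show that the first hypothesis can be dropped for continuous preferences, and we determine how many outcomes the second one needs.

\hd{Discussion of Model and Results}
We start from a ranking of deterministic experiments, and keep only the ordinal content of separability: if two experiments make the same inferences outside some event, their ranking does not depend on what those common inferences are. There are four results. The first three assume a diffuse prior and concern continuous preferences.

Theorem \ref{thm:main} is the main result. Call a preference \emph{fine} if information within events of arbitrarily small probability can matter. This is so, for instance, whenever there is no best experiment. For fine preferences, the three ordinal principles are equivalent to maximizing expected identification value, provided that worthless experiments are allowed the value $-\infty$. The value is unique up to scale and location.

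Theorem \ref{thm:exact} characterizes all continuous preferences with a real-valued representation, fine or not, by means of two more ordinal axioms. It remains true when the analyst can distinguish at most $k$ outcomes, for every $k$ except $3$. Lotteries and full richness can therefore be given up together.

Theorem \ref{thm:eu} returns to lotteries. For fine preferences, dominance and separability force the analyst to be an expected utility maximizer, so that the first axiom of PP becomes a conclusion.

Theorem \ref{thm:four} contains the theorem of PP as a special case. With their axioms, an arbitrary prior and no continuity, it suffices that partitions with at most four cells be available. Three cells do not suffice.

One might hope that continuity and the three principles would give a real-valued representation with no qualification. This is false. We show by example that Theorem \ref{thm:main} fails without the value $-\infty$, without fineness, and under every finite bound $k\ge3$ on the number of outcomes.

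\hd{Measuring Value without Lotteries}
Suppose that a screening question sorts subjects into those who are risk averse and those who are not. The analyst can add a follow-up question for the first group, for the second, or for both. If the two one-sided follow-ups are equally good, then each should be worth half as much as the two together. In this way a screening question yields a cardinal scale.

The difficulty is that this scale applies only to experiments that contain the screening, and two experiments typically have no screening in common. Scales from different screenings can disagree, even under all three principles (Example \ref{ex:cap}). Our proof measures value inside three very unlikely events. These can be cut out of any experiment with little effect on its value, and so they give a standard against which all the other scales can be compared.

\hd{Outline}
After discussing earlier work, we set up the model in Section \ref{sec:model}. Section \ref{sec:principles} states the ordinal principles and the main theorem. Section \ref{sec:cap} bounds the number of outcomes, Section \ref{sec:lotteries} treats lotteries, and Section \ref{sec:limits} gives the counterexamples. The theorems are proved in the Appendix.

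\subsection{Related Literature}

The model, the three principles and the functional form are due to PP. Their proof rests on \citet{GL}, who characterize the numerical functions on the set of all partitions that are sums over cells. \citet{AL} treat stochastic signals, and \citet{PS} describe functions that are additive over independent partitions. Each of these papers has a cardinal value from the outset, whereas our main task is to construct one. \citet{Dom} studies ordinal comparisons of information with a view to entropy.

Our separability axiom is the analogue for partitions of the sure-thing principle of \citet{Sav}. On a single product set we use the additive representation theorem of \citet{Deb60}, in the form given by \citet{Wak89}. The set of partitions is a union of many overlapping products with different factors, so that theorem gives only local scales. For subsets of one product, \citet{CW} show that local additivity need not be global and give conditions under which it is. \citet{Wak93} shows that values may be infinite at extreme points of such subsets. Both phenomena reappear here. The midpoints of Section \ref{sec:cap} are in the spirit of \citet{GMMS}, and our consistency axiom for them adapts the idea of tradeoff consistency \citep{Wak89,KW}. Lemma \ref{lem:add} is a version for events of the classical argument for symmetric cocycles \citep{JKT}.

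\section{General Model}\label{sec:model}

\subsection{Preliminaries}

We use the environment of PP. There is a set $\U$ of utility functions on a set of alternatives, an algebra $\Omega$ of events in $\U$, and a finitely additive prior $\mu$ on $\Omega$. For a finite menu $A$ and $P\subseteq A$, let $W_{A,P}$ be the set of utilities that attain their maximum over $A$ somewhere in $P$. An \emph{experiment} is a pair $(A,\PP)$, where $\PP$ is a partition of $A$ such that the sets $W_{A,P}$, $P\in\PP$, are events with null pairwise intersections.

Throughout, events that differ by a null set are identified, and null cells of partitions are discarded. Each experiment then \emph{induces} the partition $\{W_{A,P}:P\in\PP\}$ of $\U$. Let $\X(B)$ be the set of finite partitions of an event $B$, and let $\X_k(B)$ be the set of those with at most $k$ cells. Write $\X=\X_\infty=\X(\U)$ and $\X_k=\X_k(\U)$. The trivial partition is $o=\{\U\}$, the coarsest common refinement of $p$ and $q$ is $p\wedge q$, and $p|_B=\{W\cap B:W\in p\}$.

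Let $\E$ be the set of available experiments, and call a partition \emph{feasible} if some member of $\E$ induces it. We say that $\E$ is \emph{$k$-rich} if it is closed under coarsening $\PP$ and every partition in $\X_k$ is feasible. It is \emph{exactly $k$-rich} if, in addition, no other partition is feasible. The \emph{rich} sets of PP are the case $k=\infty$.

For $x\in\X(B)$ and $z\in\X(B^c)$, write $xz$ for the partition $x\cup z$ of $\U$. A \emph{rectangle} consists of four feasible partitions
\[
xz,\quad yz,\quad xz',\quad yz',\qquad\text{where } x,y\in\X(B)\text{ and } z,z'\in\X(B^c).
\]

The prior is \emph{diffuse} if
\begin{enumerate}[label=(D\arabic*),itemsep=0pt]
\item there is an increasing family of events $(H_s)_{s\in[0,1]}$ with $\mu(H_s)=s$, and
\item $\Omega$ is separable under the distance $\mu(V\triangle W)$.
\end{enumerate}
Every atomless Borel probability on a Polish space is diffuse. So is a regular Borel prior on the algebra of polyhedral cones that PP use for linear utilities, in dimension at least two: take for $H_s$ the wedges swept out by a rotating half-hyperplane.

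We write $p^j\to p$ if, for some fixed $n$, the cells can be listed as $(W^j_1,\dots,W^j_n)$ and $(W_1,\dots,W_n)$, with null entries allowed, so that $\mu(W_i^j\triangle W_i)\to0$ for each $i$. A function of partitions is \emph{continuous} if it preserves such limits.

\subsection{Representation}

Given an index $\tau$ on events, put $\nu(W)=\tau(W)\mu(W)$, with $\nu(\varnothing)=0$, and
\begin{equation}\label{eq:rep}\tag{$\star$}
F(p)=\sum_{W\in p}\tau(W)\mu(W)=\sum_{W\in p}\nu(W).
\end{equation}
We evaluate an experiment by the partition it induces, and a lottery by the expectation of $F$. If $F$ represents the preference, it is an \emph{expected identification value (EIV) representation} when $\tau$ is real-valued and
\begin{enumerate}[label=(T\arabic*),itemsep=0pt]
\item $\nu(V)+\nu(W)\ge\nu(V\cup W)$ for all disjoint events $V$ and $W$;
\item $\tau(\U)=0$.
\end{enumerate}
These are the conditions of PP, written modulo null sets. The representation is \emph{continuous} if $F$ is. Shannon entropy is continuous, and so is the value of information in a decision problem with bounded payoffs.

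An \emph{extended} EIV representation has $\tau:\Omega\to[-\infty,\infty)$, satisfies (T1), has $\tau(\U)\in\{0,-\infty\}$, and satisfies
\begin{enumerate}[label=(T3)]
\item if $\nu(W)=-\infty$, then $\sum_{V\in z}\nu(V)$ has the same finite value for all $z\in\X(W^c)$.
\end{enumerate}
If $\tau(\U)=0$, then $\nu$ is finite by (T1), and we have an ordinary EIV representation. Otherwise $F$ equals $-\infty$ on the experiments that are indifferent to learning nothing, and is finite on all others.

\section{Normative Principles without Lotteries}\label{sec:principles}

Let $\s$ be a complete and transitive preference on $\E$. The first two axioms are those of PP.

\begin{ax}{1}{Structural Invariance}
Experiments that induce the same partition are indifferent.
\end{ax}

Given A1, we regard $\s$ as a preference over feasible partitions.

\begin{ax}{2}{Monotonicity}
If $p$ refines $q$, then $p\s q$.
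\end{ax}

PP express their third principle as the indifference $\frac12xz+\frac12yz'\sim\frac12xz'+\frac12yz$ between lotteries. Under expected utility with index $F$, this is the equation
\begin{equation}\label{eq:rect}
F(xz)+F(yz')=F(xz')+F(yz).
\end{equation}
It says that the gain from replacing $y$ by $x$ has the same size against $z$ as against $z'$. We require only that it have the same sign.

\begin{ax}{3}{Ordinal Separability}
In every rectangle, $xz\s yz$ if and only if $xz'\s yz'$.
\end{ax}

\begin{ax}{4}{Continuity}
Let $p^j\to p$. If $p^j\s q$ for all $j$, then $p\s q$. If $q\s p^j$ for all $j$, then $q\s p$.
\end{ax}

An event $B$ is \emph{relevant} if $xz\succ yz$ for some $x,y\in\X(B)$ and $z\in\X(B^c)$. The preference is \emph{fine} if there are relevant events of arbitrarily small probability. This condition is mild. Suppose that it fails, with $\mu$ diffuse and $\E$ rich. Then a partition into sufficiently unlikely events is indifferent to all its refinements, and by A2 it is a best experiment. Thus every monotone preference without a best experiment is fine. So is every nontrivial preference that comes from a Bayesian decision problem with finitely many actions.\footnote{For each action there is an event, which can be taken as unlikely as we wish, on which another action does strictly better. The union of these events is relevant.}

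\begin{theorem}\label{thm:main}
Let $\mu$ be diffuse and $\E$ rich. A fine preference on $\E$ satisfies A1--A4 if and only if it has a continuous extended EIV representation. The function $F$ in such a representation is unique up to a positive affine transformation. When it is real-valued, $\nu$ is unique up to the transformations $a\nu+m$, where $a>0$ and $m$ is finitely additive with $m(\U)=0$.
\end{theorem}

In particular, a fine ranking of deterministic experiments has at most one extension to lotteries with a continuous EIV representation.

\section{Observability Constraints}\label{sec:cap}

We now drop fineness, require real values, and allow a bound on the number of outcomes that the analyst can distinguish.

Call $r$ a \emph{midpoint} of $p$ and $q$ if some rectangle satisfies
\[
xz\sim p,\qquad xz'\sim yz\sim r,\qquad yz'\sim q.
\]
This is the situation of the two follow-up questions in the Introduction. The next axiom asks that different screenings agree about it.

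\begin{ax}{5}{Midpoint Consistency}
If $r$ is a midpoint of $p$ and $q$, and also of $p$ and $q'$, then $q\sim q'$.
\end{ax}

A \emph{ladder} is a sequence $r_0\prec r_1\prec\dots\prec r_n$ in which each inner term is a midpoint of its two neighbors. The last axiom of this section is Archimedean. It says that a strict improvement takes up a nonvanishing share of the steps of a bounded ladder.

\begin{ax}{6}{Commensurability}
For all $p\prec q\preccurlyeq\bar q$ there is a number $N$ such that every ladder with $r_0\preccurlyeq p$ and $q\preccurlyeq r_n\preccurlyeq\bar q$ satisfies
\[
n\le N\bigl(1+\#\{i:p\prec r_i\prec q\}\bigr).
\]
\end{ax}

\begin{theorem}\label{thm:exact}
Let $\mu$ be diffuse and $\E$ exactly $k$-rich, where $1\le k\le\infty$. If $k\ne3$, a preference on $\E$ satisfies A1--A6 if and only if it has a continuous EIV representation. If $k=3$, some preference satisfies A1--A6 and has no EIV representation.
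\end{theorem}

Every extended representation satisfies A5 (Lemma \ref{lem:nec}). In the setting of Theorem \ref{thm:main}, therefore, A5 follows from A1--A4, and A6 is exactly the condition that rules out the value $-\infty$.

\section{Randomized Experiments}\label{sec:lotteries}

Now let $\s$ be a complete and transitive preference on the set $\Pi(\E)$ of finitely supported lotteries over $\E$. Axioms A1 and A2, and fineness, refer to its restriction to $\E$. In place of expected utility we assume first-order stochastic dominance.

\begin{ax}{7}{Dominance}
For all $e,f\in\E$, $\sigma\in\Pi(\E)$ and $\alpha\in(0,1]$, we have $e\s f$ if and only if $\alpha e+(1-\alpha)\sigma\s\alpha f+(1-\alpha)\sigma$.
\end{ax}

Since $e$ and $f$ are deterministic, A7 is much weaker than independence. It allows rank-dependent preferences, for example. Under A1 and A7 we may speak of lotteries over partitions. Without independence we must state explicitly that the indifference of PP applies inside a larger lottery.

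\begin{ax}{8}{Separability within Lotteries}
For every rectangle, $\sigma\in\Pi(\E)$ and $\alpha\in(0,1]$,
\[
\alpha\bigl(\tfrac12xz+\tfrac12yz'\bigr)+(1-\alpha)\sigma\ \sim\ \alpha\bigl(\tfrac12xz'+\tfrac12yz\bigr)+(1-\alpha)\sigma .
\]
\end{ax}

\begin{ax}{9}{Lottery Continuity}
Upper and lower contour sets are closed under the limits $\sum_{i\le n}\alpha_i^jp_i^j\to\sum_{i\le n}\alpha_ip_i$, where $n$ is fixed, $\alpha_i^j\to\alpha_i$ and $p_i^j\to p_i$.
\end{ax}

\begin{theorem}\label{thm:eu}
Let $\mu$ be diffuse and $\E$ rich. A fine preference on $\Pi(\E)$ satisfies A1, A2 and A7--A9 if and only if it has a continuous EIV representation. In particular, these axioms imply expected utility.
\end{theorem}

If expected utility is assumed, then diffuseness, continuity and fineness are all unnecessary. Besides expected utility, A1 and A2, PP impose \emph{Identification Separability}:
\[
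\tfrac12(A,\PP)+\tfrac12(A,\QQ)\sim\tfrac12(A,\PP_C\QQ)+\tfrac12(A,\QQ_C\PP).
\]
Here $C\subseteq A$ is a union of cells of $\PP$ and also of $\QQ$, and $\PP_C\QQ$ follows $\PP$ on $C$ and $\QQ$ elsewhere. We require this only when the four experiments belong to $\E$.

\begin{theorem}\label{thm:four}
Let $\mu$ be any prior and let $\E$ be $4$-rich. A preference on $\Pi(\E)$ satisfies expected utility, A1, A2 and Identification Separability if and only if it has an EIV representation. The statement is false with $3$ in place of $4$.
\end{theorem}

\section{Limits of the Principles}\label{sec:limits}

In the first four examples, $\mu$ is any diffuse prior. We use the fact that every EIV representation, continuous or not, satisfies A5 and A6, and that every extended one satisfies A5 (Lemma \ref{lem:nec}). We write $t_+=\max\{t,0\}$.

\begin{example}[The value $-\infty$ is needed]\label{ex:inf}
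Let $\E$ be rich and $\nu(W)=\log(1-\mu(W))$, so that the analyst maximizes $\prod_{W\in p}(1-\mu(W))$. Since $(1-a)(1-b)>1-a-b$ for $a,b>0$, every proper refinement is a strict improvement. The preference is therefore fine, and $\nu$ gives a continuous extended representation with $F(o)=-\infty$. By the uniqueness in Theorem \ref{thm:main}, there is no continuous real-valued one. As A1--A5 hold, Theorem \ref{thm:exact} shows that A6 fails. Hence there is no real-valued EIV representation at all.
\end{example}

\begin{example}[Fineness is needed]\label{ex:coarse}
Let $\E$ be rich, put $h(W)=(\mu(W)-\frac13)_+$, and let
\[
U(p)=-\sum_{W\in p}h(W)-\max_{W\in p}h(W).
\]
This is continuous, and it is monotone because $h$ is increasing and superadditive. Axiom A3 is immediate if $B$ or $B^c$ has probability at most $\frac13$. Otherwise each side has at most one cell with $h>0$. If $s$ and $t$ are the largest values of $h$ on the two sides, then $-U=s+t+\max\{s,t\}$. This is strictly increasing in $s$, so A3 holds.

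Now take $\mu(B)=\frac12$ and use $\frac1{24}$ as the unit, so that $(s,t)$ ranges over $[0,4]^2$. On $\{2,3\}\times\{2,3\}$ the values of $-U$ are $6,8,8,9$. On $\{3,4\}\times\{0,2\}$ they are $6,8,8,10$. Thus A5 fails, and there is no representation, even an extended one.
\end{example}

\begin{example}[Theorem \ref{thm:main} needs unboundedly many outcomes]\label{ex:cap}
Let $\E$ be exactly $k$-rich with $4\le k<\infty$. Take independent partitions $p_1$ and $p_2$, each with $k$ equally likely cells. Put $\varepsilon=k^{-4}$ and
\[
b(W)=\max_{C\in p_1\cup p_2}\bigl(\varepsilon-\mu(W\triangle C)\bigr)_+,\qquad
G(p)=\sum_{W\in p}\bigl(\varepsilon b(W)-\mu(W)^2\bigr).
\]
Splitting a cell into $V$ and $W$, with $\mu(V)\ge\mu(W)>0$, raises $G$ by at least $2\mu(V)\mu(W)-\varepsilon[b(V\cup W)-b(V)]$. The bracket is at most $\mu(W)$, and it can be positive only if $2\mu(V)>1/k-\varepsilon>\varepsilon$. So $G$ is strictly monotone.

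Let $t=(k-1)\varepsilon^2-1/k$, so that $G(p_i)>t$. If $p\in\X_k$ and $G(p)>t$, then $p$ has $k$ cells, all with $b>0$, because $\sum\mu(W)^2\ge1/k$. Disjoint events cannot lie within $\varepsilon$ of events that overlap in probability $k^{-2}$ or more. Hence these cells lie within $\varepsilon$ of the $k$ cells of a single $p_i$. This divides $\{G>t\}$ into disjoint open sets $N_1\ni p_1$ and $N_2\ni p_2$. Since $2k\varepsilon<k^{-2}$, no event $B$ with $0<\mu(B)<1$ is a union of cells both of a member of $N_1$ and of a member of $N_2$.

Set $U=2G-t$ on $N_1$ and $U=G$ elsewhere. Then $U$ is continuous. It is strictly monotone, and hence fine, because $U\ge G$ with equality on $\X_{k-1}$. On the partitions in which a given nontrivial $B$ is a union of cells, $U$ is either $G$ or $G+(G-t)_+$, so A3 holds.

Finally, let $B$ be a union of two cells of $p_i$. On $\X_2(B)\times\X_{k-2}(B^c)$ the function $G$ is additive, depends on both factors, and takes values on both sides of $t$. For small $\eta>0$ this set contains a rectangle with $G$-values $t-\eta,t,t,t+\eta$ (Lemma \ref{lem:box}(d)). The top $U$-value is $t+2\eta$ when $i=1$ and $t+\eta$ when $i=2$, while the other three values are unchanged. Thus A5 fails.
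\end{example}

\begin{example}[Three outcomes]\label{ex:three}
Let $\E$ be exactly $3$-rich. Divide $\U$ into four equally likely events, labeled $1$ to $4$, and write $1|2|34$ for the partition that merges the last two. Counting cells shows that every function of the form \eqref{eq:rep} satisfies
\begin{equation}\label{eq:six}
F(1|2|34)+F(12|3|4)+F(13|24)=F(1|3|24)+F(13|2|4)+F(12|34).
\end{equation}
Define a continuous function on $\X_3$ by
\[
U(p)=\prod_{C\in 1|2|34}\ \max_{W\in p}\bigl(\tfrac18-\mu(W\triangle C)\bigr)_+ .
\]
It is nonnegative and vanishes on $\X_2$, so it is monotone. It is positive at $1|2|34$ and zero at the other five partitions in \eqref{eq:six}, so its ranking has no EIV representation. But every rectangle in $\X_3$ has $x=y$ or $z=z'$. Hence A3 and \eqref{eq:rect} hold, a midpoint of $p$ and $q$ is indifferent to both, and ladders have at most one step. Thus $U$ satisfies A1--A6, and its expectation satisfies all the axioms of PP.
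\end{example}

\begin{example}[Theorem \ref{thm:exact} needs diffuseness and continuity]
Let $\Omega$ have four atoms and let $\E$ be rich. Order the fifteen partitions without ties, so that more cells are always better and each partition on the left of \eqref{eq:six} beats the corresponding one on the right. There is no EIV representation. Yet A3 follows from strict monotonicity, A4 is vacuous, and A5 and A6 hold because there are no ties.

With a diffuse prior, choose four ultrafilters of events modulo null sets, one containing each of the events $1,\dots,4$. Every partition of $\U$ groups these four ultrafilters, and we rank it as its grouping is ranked above. Rectangles are sent to rectangles, so A1--A3, A5 and A6 still hold, and \eqref{eq:six} still excludes a representation.
\end{example}

\appendix
\section{Proofs}

\subsection{Preliminaries}

\begin{lemma}\label{lem:nec}
A preference on $\E$ with an extended EIV representation satisfies A1--A3 and A5. If the representation is real-valued, it also satisfies A6.
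\end{lemma}

\begin{proof}
A1 is clear, and A2 follows from (T1). Consider a rectangle over $B$. If $\nu$ is finite on the cells of $z$ and $z'$, then A3 follows by cancellation. Otherwise $\nu(W)=-\infty$ for some $W\subseteq B^c$. Applying (T3) to the partitions $x\cup\{W^c\setminus B\}$ shows that $\sum_{V\in x}\nu(V)$ is the same for all $x\in\X(B)$. So $B$ is irrelevant, and A3 holds again.

If $r$ is a midpoint of $p$ and $q$, then $F(p)+F(q)=2F(r)$. This determines $F(q)$ unless $F(p)=-\infty$. In that case $r\sim p$, and A3 gives $q\sim r$. This proves A5.

If $F$ is real-valued, it rises along a ladder by a constant step $\delta$. If $m$ terms lie strictly between $p$ and $q$, then $(m+1)\delta\ge F(q)-F(p)$, while $n\delta\le F(\bar q)$. So A6 holds with $N=F(\bar q)/(F(q)-F(p))$.
\end{proof}

For $D=\X$, the next lemma is essentially due to \citet{GL}.

\begin{lemma}\label{lem:add}
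Let $\X_4\subseteq D\subseteq\X$, with $D$ closed under coarsening. Let $F:D\to\R$ be nondecreasing under refinement, with $F(o)=0$. Suppose that \eqref{eq:rect} holds whenever $xz\in D$, $x$ refines $y$, and $z$ refines $z'$. Then $F$ has the form \eqref{eq:rep} for a real-valued index satisfying (T1) and (T2). The function $\nu$ is unique up to adding a finitely additive $m$ with $m(\U)=0$.
\end{lemma}

\begin{proof}
For disjoint events $V,W$ with union $B$, put
\[
c(V,W)=F(\{V,W,B^c\})-F(\{B,B^c\})\ge0.
\]
The function $c$ is symmetric, and $c(V,\varnothing)=0$. Apply \eqref{eq:rect} with $x=\{V,W\}$, $y=\{B\}$ and $z'=\{B^c\}$. It shows that merging two cells $V,W$ of any member of $D$ lowers $F$ by $c(V,W)$. For disjoint $V,W,Y$, merge these three cells of $\{V,W,Y,(V\cup W\cup Y)^c\}\in\X_4$ in two orders to get
\begin{equation}\label{eq:cocycle}
c(V,W)+c(V\cup W,Y)=c(W,Y)+c(V,W\cup Y).
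\end{equation}

We claim that the linear system
\begin{equation}\label{eq:system}
\nu(V)+\nu(W)-\nu(V\cup W)=c(V,W)\qquad(V,W\text{ disjoint})
\end{equation}
has a solution. First consider a finite subalgebra. If $W$ is the union of its atoms $a_1,\dots,a_n$, let $\nu(W)=-\sum_{i\le n}c(a_1\cup\dots\cup a_{i-1},a_i)$. The right side of \eqref{eq:cocycle} is symmetric in $W$ and $Y$, so this sum is unchanged when adjacent atoms are swapped. Thus $\nu$ is well defined. We prove \eqref{eq:system} by induction on the number of atoms in $W$. It is clear for $W=\varnothing$. If $W=W'\cup a$, with $a$ an atom outside $W'$, then its left side equals $c(V,W')-c(W',a)+c(V\cup W',a)$, which is $c(V,W)$ by \eqref{eq:cocycle}.

So every finite subsystem of \eqref{eq:system} is solvable. In the vector space with a basis vector $[W]$ for each event, the assignment $[V]+[W]-[V\cup W]\mapsto c(V,W)$ therefore defines a linear functional on a subspace. Any linear extension solves \eqref{eq:system}.

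Subtracting $\nu(\U)\mu$ gives a solution with $\nu(\U)=0$. Merging cells one pair at a time gives \eqref{eq:rep}, with $\tau=\nu/\mu$ on nonnull events, and $c\ge0$ gives (T1). Finally, any $\nu$ satisfying \eqref{eq:rep} solves \eqref{eq:system}, so the difference of two such functions is additive and vanishes at $\U$.
\end{proof}

For the rest of this subsection, $\mu$ is diffuse, $\E$ is exactly $k$-rich, and $\s$ satisfies A1, A3 and A4. A \emph{path} is a family of partitions, indexed by $s\in[0,1]$, given by lists of a fixed length whose entries vary continuously. Any two members $(W_i)_{i\le n}$ and $(W_i')_{i\le n}$ of $\X_n(B)$ are joined in $\X_n(B)$ by the path
\[
W_i(s)=(W_i\setminus H_s)\cup(W_i'\cap H_s).
\]
Give $\X_k$ the topology whose closed sets are the sets closed under our limits. Paths are continuous, so $\X_k$ is connected. By (D2), the lists of each length form a separable metric space, so $\X_k$ is separable. A complete and transitive relation with closed contour sets on a connected separable space has a continuous real-valued utility \citep{Deb54}. Fix such a utility $U$. Its range $T$ is an interval.

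We use the following classical result (\citealp{Deb60}; \citealp[Theorem III.4.1]{Wak89}).

\begin{classical}
Let $G$ be a continuous function on a product of $n\ge2$ nondegenerate real intervals, strictly increasing in each coordinate. If $n\ge3$, suppose that the ranking by $G$ of two points sharing a coordinate does not depend on the shared value. If $n=2$, suppose that the hexagon condition holds: $G(b,a')=G(a,b')$ and $G(c,a')=G(b,b')=G(a,c')$ together imply $G(c,b')=G(b,c')$. Then $G$ is ordinally equivalent to a sum of continuous functions of the separate coordinates, and any two such sums are positive affine transformations of each other.
\end{classical}

A \emph{box} is a product $\B=Y_1\times\dots\times Y_n\subseteq\X_k$, where $\{B_1,\dots,B_n\}$ is a partition, $Y_i\subseteq\X(B_i)$, and any two members of $Y_i$ are joined by a path in $Y_i$. A factor is \emph{essential} if $U$ depends on it within $\B$. A \emph{scale} for $\B$ is a continuous, strictly increasing real function $g$ on the interval $U(\B)$ such that $g\circ U$ is a sum of functions of the separate factors. Two functions \emph{match} on an interval if one is a positive affine transformation of the other there.

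\begin{lemma}\label{lem:box}
Let $\B$ be a box with at least two essential factors.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If at least three factors are essential, then $\B$ has a scale.
\item If $\B$ has two factors and A5 holds, then $\B$ has a scale.
\item Any two scales for $\B$ match.
\item Let $g$ be a scale and let $K\subseteq\inte U(\B)$ be a compact interval. There is $\eta>0$ with the following property. If $t_0,t_1,t_2\in K$ and $g(t_2)-g(t_1)=g(t_1)-g(t_0)\in[-\eta,\eta]$, then some rectangle in $\B$ has $U(xz)=t_0$, $U(xz')=U(yz)=t_1$ and $U(yz')=t_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\bar x\in\B$ and let $u_i(x_i)=U(x_i,\bar x_{-i})$. The range of $u_i$ is an interval. By A3, $U=G(u_1,\dots,u_n)$ on $\B$ for a function $G$ that is strictly increasing in each coordinate. The inessential factors are those with constant $u_i$, and we omit them. Each one-variable section of $G$ is monotone, and its image is an interval because $U$ is continuous along paths. So $G$ is separately continuous. Being monotone, it is jointly continuous.

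A3 gives the independence condition of the Additive Representation Theorem. For the hexagon condition, consider the rectangles $\{b,c\}\times\{a',b'\}$ and $\{a,b\}\times\{b',c'\}$. Under the premises of that condition, they show that $G(b,b')$ is a midpoint of $G(b,a')$ and $G(c,b')$, and also of $G(a,b')=G(b,a')$ and $G(b,c')$. So A5 gives its conclusion.

In cases (a) and (b) we thus obtain a continuous additive function $g\circ G$. Here $g$ is strictly increasing and maps an interval onto an interval, so it is continuous. Conversely, every scale $g$ makes $g\circ G$ continuous and additive, which gives (c).

For (d), divide the factors into two groups, each containing an essential one. Write $g(U(xz))=f_1(x)+f_2(z)$, where the ranges of $f_1$ and $f_2$ are nondegenerate intervals. If $t\in\inte U(\B)$, then $g(t)=a_1+a_2$ with each $a_i$ interior to the range of $f_i$. For all $\alpha,\beta$ near $0$ we can choose
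\[
f_1(x)=a_1+\alpha,\quad f_1(y)=a_1+\alpha+\beta,\quad f_2(z)=a_2,\quad f_2(z')=a_2+\beta.
\]
This realizes every equally spaced triple near $t$. Compactness of $K$ gives a uniform $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Necessity follows from Lemma \ref{lem:nec} and the continuity of $F$. Assume A1--A4 and fineness.

For $p\in\X$, let $\B(p)=\prod_{W\in p}\X(W)$ be the box of refinements of $p$, and let $J(p)=U(\B(p))$. By A3, the essential factors correspond to the relevant cells. Call $p$ a \emph{frame} if it has at least three relevant cells. By Lemma \ref{lem:box}(a), each frame $p$ has a scale $g_p$ on $J(p)$.

\medskip\noindent\emph{Step 1: if a frame $q$ refines a frame $p$, then $g_p$ and $g_q$ match on $J(q)$.}
Suppose first that some cell $B$ of $p$ contains some, but not all, of the relevant cells of $q$. View $\B(q)$ as a box with two factors, one over $B$ and one over $B^c$. Both are essential, and both $g_p$ and $g_q$ are scales for this box. So Lemma \ref{lem:box}(c) applies.

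Otherwise, all the relevant cells of $q$ lie in one cell $B$ of $p$. Let $r=q|_B\cup p|_{B^c}$, which is a frame. It refines $p$ and has relevant cells both inside and outside $B$. It is refined by $q$, whose relevant cells are distinct cells of $r$. The first case therefore applies to the pairs $(p,r)$ and $(r,q)$, and $J(q)\subseteq J(r)$.

\medskip\noindent\emph{Step 2: frames close to the trivial partition.}
If $B$ is relevant and $\mu(E^j)\to0$, then $B\setminus E^j$ is relevant for large $j$. Indeed, if $xz\succ yz$, then $x|_{B\setminus E^j}\cup\{B\cap E^j\}\cup z\to xz$, and likewise for $y$, so the strict preference persists.

Given $j$, use fineness to choose relevant events $V_1,V_2,V_3$ of probability below $1/j$. Take $V_2$ so unlikely that $V_1\setminus V_2$ is relevant, and then $V_3$ so unlikely that $V_1\setminus(V_2\cup V_3)$ and $V_2\setminus V_3$ are relevant. We obtain disjoint relevant events $E^j_1,E^j_2,E^j_3$, whose union $E^j$ satisfies $\mu(E^j)\to0$. For $p\in\X$, put
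\[
p^j=p|_{(E^j)^c}\cup\{E_1^j,E_2^j,E_3^j\}.
\]
Each $p^j$ is a frame, and in particular so is $o^j$. Moreover, $p^j\to p$ and $p\wedge o^j\to p$.

\medskip\noindent\emph{Step 3: a common scale.}
Let $p\in\X$ and let $K\subseteq\inte J(p)$ be a compact interval. Choose refinements $r,r'$ of $p$ with $U(r)<\min K$ and $U(r')>\max K$. Since $r\wedge o^j\to r$ and $r'\wedge o^j\to r'$,
\begin{equation}\label{eq:cover}
K\subseteq\inte J(p\wedge o^j)\quad\text{for all large } j.
\end{equation}
If $p$ is a frame, then by Step 2 so is $p\wedge o^j$ for large $j$, since its cells include $W\setminus E^j$ for $W\in p$. It refines both $p$ and $o^j$. By Step 1, $g_p$ and $g_{o^j}$ match on $K$ for all large $j$. Consequently, for any two frames $p$ and $q$, the scales $g_p$ and $g_q$ match on each compact subinterval of $\inte J(p)\cap\inte J(q)$, and hence on this whole interval.

By \eqref{eq:cover} with $p=o$, each compact subinterval of $\inte T$ lies in $\inte J(o^j)$ for large $j$. Fix $t_0<t_1$ in $\inte T$, and for large $j$ normalize $g_{o^j}$ to equal $0$ at $t_0$ and $1$ at $t_1$. These functions coincide on the overlaps of the interiors of their domains. They therefore define a continuous, strictly increasing function $g:\inte T\to\R$. Extend $g$ by limits to a function $T\to[-\infty,\infty]$, and put $F=g\circ U$. Then $F$ is continuous and represents $\s$. For every frame $p$, the function $g$ matches $g_p$ on $\inte J(p)$, and by continuity on $J(p)$. So $F$ is finite and additive on $\B(p)$.

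\medskip\noindent\emph{Step 4: equation \eqref{eq:rect}.}
Fix a frame $w$. By A2, $F(p)\le F(p\wedge w)<\infty$ for all $p$. Take a rectangle over $B$ and apply $p\mapsto p^j$ to its four members. The result is a rectangle over $B\setminus E^j$ whose members refine the frame $\{B,B^c\}^j$, so it satisfies \eqref{eq:rect}. Addition is continuous on $[-\infty,\infty)$, and letting $j\to\infty$ gives \eqref{eq:rect} for the original rectangle.

\medskip\noindent\emph{Step 5: the index.}
If $F(o)>-\infty$, then $F$ is real-valued. Subtract $F(o)$ and apply Lemma \ref{lem:add}.

Suppose that $F(o)=-\infty$, and normalize $F(w)=0$. The function $p\mapsto F(p\wedge w)$ is real-valued and satisfies the hypotheses of Lemma \ref{lem:add}. Write it as $\sum_{W\in p}\nu_0(W)$, and define
\[
d(W)=F(\{W\}\cup w|_{W^c})-F(w|_W\cup w|_{W^c}).
\]
The subtracted term is finite, so \eqref{eq:rect} gives $F(\{W\}\cup z)=F(w|_W\cup z)+d(W)$ for every $z\in\X(W^c)$. Applying this to the cells of $p$ in turn gives $F(p)=F(p\wedge w)+\sum_{W\in p}d(W)$. Thus \eqref{eq:rep} holds with $\nu=\nu_0+d$, and $\nu(\U)=-\infty$.

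The function $\nu$ is finite on subsets of cells of $w$, where $d=0$. To get (T1), complete $\{V,W\}$ and $\{V\cup W\}$ by $w|_{(V\cup W)^c}$, apply A2, and cancel the finite common terms. For (T3), let $\nu(W)=-\infty$. The partitions $\{W\}\cup z$, for $z\in\X(W^c)$, are all indifferent. By A3, so are the partitions $w|_W\cup z$. Their common value is finite, as the choice $z=w|_{W^c}$ shows, and (T3) follows.

\medskip\noindent\emph{Step 6: uniqueness.}
Let $F'=g'\circ U$ be another continuous extended representation. The function $g'$ is strictly increasing and its image is an interval of $[-\infty,\infty)$, so it is continuous. Let $p$ be a frame. If $\nu'(W)=-\infty$ for a subset $W$ of a cell of $p$, then every other cell is irrelevant, as in the proof of Lemma \ref{lem:nec}. This is impossible, so $F'$ is finite on $\B(p)$ and $g'$ is a scale for it. By Lemma \ref{lem:box}(c), $g'$ matches $g$ on every $J(o^j)$, hence on $\inte T$, and hence on $T$. The claim about $\nu$ follows from Lemma \ref{lem:add}. \qed

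\subsection{Proof of Theorem \ref{thm:exact}}

Necessity follows from Lemma \ref{lem:nec} and the continuity of $F$. The case $k=3$ is Example \ref{ex:three}. Assume A1--A6. If all experiments are indifferent, as happens for $k=1$, take $\tau=0$. Otherwise transform $U$ so that $U(o)=0$ and $T$ is $[0,1]$ or $[0,1)$.

For $k=2$, let $\nu(W)=\frac12U(\{W,W^c\})+\frac12-\mu(W)$ if $0<\mu(W)<1$, and $\nu(W)=0$ otherwise. Then \eqref{eq:rep} gives $F=U$. For disjoint nonnull $V$ and $W$, the quantity $\nu(V)+\nu(W)-\nu(V\cup W)$ equals $U(\{V,W\})$ if $V\cup W=\U$, and is at least $\frac12-\frac12=0$ otherwise. So (T1) holds.

Now let $k\ge4$. Consider all boxes $\B=\X_a(B)\times\X_b(B^c)$ with $a,b$ finite, $a+b\le k$, and both factors essential. By Lemma \ref{lem:box}(b), each has a scale $g_\B$. Let $O_\B=\inte U(\B)$, and let $O$ be the union of these open intervals.

\medskip\noindent\emph{Step 1: the scales match on overlaps.}
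Let $t\in O_\B\cap O_{\B'}$. Take $t_0,t_1,t_2$ close to $t$ and equally spaced under $g_\B$. Let $t_2'$ be such that $t_0,t_1,t_2'$ are equally spaced under $g_{\B'}$. It is also close to $t$. By Lemma \ref{lem:box}(d) and A5, $t_2'=t_2$. So the continuous function $g_{\B'}\circ g_\B^{-1}$ preserves arithmetic midpoints near $g_\B(t)$, and is affine there. A locally affine function on an interval is affine, so $g_\B$ and $g_{\B'}$ match on $O_\B\cap O_{\B'}$.

Let $C$ be a component of $O$. Cover a compact subinterval of $C$ by a finite chain of overlapping intervals $O_\B$, and adjust their scales successively so that they agree. The result matches every scale locally, and this property determines it up to a positive affine transformation. Normalizing at two points and exhausting $C$, we get a continuous, strictly increasing $g_C:C\to\R$ that matches $g_\B$ on each $O_\B\subseteq C$.

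\medskip\noindent\emph{Step 2: $g_C$ is bounded on $C\cap[0,\bar t\,]$ for each $\bar t\in T$.}
If this set is nonempty, fix $s<t$ in it, and let $N$ be given by A6 for the levels $s,t,\bar t$. Take any $s'\le s$ and $t'\ge t$ in the same set, and put
\[
\theta=\frac{g_C(t)-g_C(s)}{g_C(t')-g_C(s')}.
\]
Divide $[s',t']$ into $n$ steps that are equal under $g_C$. For large $n$, Lemma \ref{lem:box}(d) and compactness show that these levels form a ladder. At most $n\theta+1$ of them lie strictly between $s$ and $t$. Thus $n\le N(2+n\theta)$, and letting $n\to\infty$ gives $\theta\ge1/N$. This bounds $g_C(t')-g_C(s')$ independently of $s'$ and $t'$.

\medskip\noindent\emph{Step 3: a common scale.}
By Step 2, after adding a constant, $g_C$ extends to a continuous nondecreasing function $h_C:T\to[0,\infty)$ that is constant on each side of $C$ and vanishes at $0$. There are countably many components. Each $h_C$ is bounded, except possibly for one with $\sup C=1$. We can therefore choose weights $\lambda_C>0$ so that the series in
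\[
g(t)=\operatorname{Leb}\bigl([0,t]\setminus O\bigr)+\sum_C\lambda_Ch_C(t)
\]
converges uniformly. Then $g$ is continuous and $g(0)=0$. It is strictly increasing, because every open subinterval of $T$ either meets $O$ or lies in its complement. On $C$ it equals $\lambda_Cg_C$ plus a constant. So it matches each $g_\B$ on $O_\B$, and by continuity on $U(\B)$.

Put $F=g\circ U$. A rectangle lies in $\X_a(B)\times\X_b(B^c)$ with $a=\max\{|x|,|y|\}$ and $b=\max\{|z|,|z'|\}$, and $a+b\le k$ because its four members are feasible. If both factors are essential, \eqref{eq:rect} holds because $g$ is a scale. Otherwise it holds trivially. Lemma \ref{lem:add}, with $D=\X_k$, completes the proof. \qed

\subsection{Proofs of Theorems \ref{thm:eu} and \ref{thm:four}}

\begin{proof}[Proof of Theorem \ref{thm:eu}]
Necessity is immediate. For sufficiency, suppose that $xz\s yz$ and $yz'\succ xz'$ in some rectangle. Two uses of A7 give $\frac12xz+\frac12yz'\succ\frac12yz+\frac12xz'$, contrary to A8. So A3 holds, and A9 gives A4. Let $F$ be the function given by Theorem \ref{thm:main}, and let $S=F(\X)$.

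By A7, a lottery is determined up to indifference by the distribution of $F$, and we identify it with this distribution. Each lottery $\pi$ is ranked between the worst and the best partition in its support. By A9 and connectedness, it is indifferent to some partition, whose $F$-value we call $\kappa(\pi)$. The function $\kappa$ represents $\s$ and, by A9, preserves limits. We show that it is the mean.

First let $\pi$ be supported in $\inte S$, with mean $\bar t$. Take a compact interval $K\subseteq\inte S$ that contains the support in its interior. By \eqref{eq:cover}, $K$ is interior to $F(\B(o^j))$ for some $j$. For $\eta>0$, let $\Gamma=(\bar t+\eta\mathbb Z)\cap K$. If $\eta$ is small, Lemma \ref{lem:box}(d) shows that any three consecutive points $t-\eta,t,t+\eta$ of $\Gamma$ come from a rectangle with values $t-\eta,t,t,t+\eta$. By A7 and A8, $\kappa$ is unchanged when we add to a distribution a multiple of
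\[
\delta_{t-\eta}-2\delta_t+\delta_{t+\eta},
\]
provided the result is a distribution. These $|\Gamma|-2$ vectors are linearly independent, so they span the signed measures on $\Gamma$ with zero mass and zero mean. Hence $\kappa$ is locally constant, and so constant, on the convex set of distributions with full support $\Gamma$ and a given mean. Mixing with the uniform distribution and passing to the limit, we see that $\kappa$ depends only on the mean for all distributions on $\Gamma$.

Round each outcome of $\pi$ down to $\Gamma$. The result is weakly worse than $\pi$. Its mean lies in $[\bar t-\eta,\bar t\,]$, so it is indifferent to a mixture of $\delta_{\bar t-\eta}$ and $\delta_{\bar t}$. Thus $\kappa(\pi)\ge\bar t-\eta$. Rounding up gives $\kappa(\pi)\le\bar t+\eta$. Letting $\eta\to0$ gives $\kappa(\pi)=\bar t$.

Now let $t\in S$ be an endpoint of $S$, possibly $-\infty$. Take a path from a partition of value $t$ to one whose value is interior. The last partition of value $t$ on this path is a limit of partitions with interior values. So every lottery is indifferent to one with the same distribution that is a limit of lotteries supported in $\inte S$, with the same weights. It follows that $\kappa$ is the expectation of $F$ on all lotteries.

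Finally, take $p\succ o$. If $F(o)=-\infty$, then $\alpha o+(1-\alpha)p\sim o$ for all $\alpha>0$, which contradicts A9 as $\alpha\to0$. So $F$ is real-valued.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The four experiments in Identification Separability induce a rectangle over $W_{A,C}$, so the axioms are necessary. Conversely, expected utility and A1 give a real index $F$ on the set $D$ of feasible partitions, which we normalize by $F(o)=0$. The set $D$ contains $\X_4$ and is closed under coarsening, and $F$ is monotone by A2.

Let $xz\in D$, where $x\in\X(B)$ refines $y$ and $z\in\X(B^c)$ refines $z'$. Take $(A,\PP)\in\E$ inducing $xz$. After merging the null observations into a nonnull one, the cells of $\PP$ correspond one-to-one to those of $xz$. Then $yz'$ corresponds to a coarsening $\QQ$ of $\PP$, and $B$ to a set $C\subseteq A$ that is a union of cells of both. The partitions $\QQ$, $\PP_C\QQ$ and $\QQ_C\PP$ all coarsen $\PP$, so the four experiments are in $\E$, and Identification Separability gives \eqref{eq:rect}. Lemma \ref{lem:add} now gives the representation. Example \ref{ex:three} proves the last claim.
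\end{proof}

\end{document}
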